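# Stability and robustness of large rotating vortex arrays in a weakly pumped exciton-polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations predict that a trapped, pumped polariton condensate can sustain a rotating array of vortices without being stirred. We prove that such arrays exist and are nonlinearly stable in the complex Ginzburg-Landau equation, with quantum pressure and all modes retained. The proof applies to weak pumping, to a harmonic trap with a small Gaussian reservoir potential, and to every sufficiently large flat pump spot. A spot of radius $R$ holds $R^2-\sqrt2R+O(1)$ singly quantized vortices of one sign, which circulate for all time at nearly the trap frequency. We also determine how much imperfection the array tolerates. As the pump rate $\alpha$ tends to zero, the critical ellipticity scales as $\alpha^{1/4}$ and the critical disorder strength as $\alpha$. Both laws follow from matching upper and lower bounds.

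## I. Introduction

A polariton condensate continually loses particles and is replenished by a pump. Its spatial structure is therefore selected by gain and loss as well as by energy. In oscillator units, the standard description is the complex Ginzburg-Landau equation (cGLE)

$$
i\partial_t\psi=\tfrac12\left[-\nabla^2+V+|\psi|^2+i\left(\alpha\chi-\sigma|\psi|^2\right)\right]\psi. \tag{1}
$$

Here $V$ is the trap, $\alpha\chi(\mathbf r)$ is the net linear gain, and $\sigma>0$ describes gain saturation.

Keeling and Berloff [1] found rotating vortex lattices in simulations of Eq. (1). A coarse-grained argument led them to expect about $R^2$ vortices in a spot of radius $R$, rotating at the trap frequency. Borgh, Franchetti, Keeling and Berloff [2] derived the instability of the vortex-free Thomas-Fermi state to first order in pumping and decay. They also found numerically, for $\alpha=4.4$, the ellipticity and disorder that destroy the lattice. Their analytic calculation concerns only the state without vortices.

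Later evidence for the rotating state is also numerical [3,4]. In particular, Cai *et al.* [4] find layers of vortices with different angular velocities. Rigorous work has constructed ground states of the pumped equation [5] and small-amplitude vortex polygons of the conservative equation [6]. To our knowledge, no stable, spontaneously rotating array of many vortices has been established for Eq. (1).

Here we construct such arrays, with arbitrarily many vortices, and obtain analytic laws for their robustness. We start from Lamb's mode-competition equations [7], which Eastham [8] applied to trapped polaritons. Vortex patterns formed by a few transverse modes are known in lasers [9], and averaging for weakly nonlinear cGLEs has been justified over the slow time scale [10]. Our main new ingredient is an explicit set of ring modes that fills the spot and suppresses every other mode of the trap. We then show that this property controls Eq. (1) for infinite time.

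Section II states the stability result. Section III describes the vortices and derives the robustness laws. Section IV gives the time-integrated image, and Sec. V discusses the scope of the results. The longer proofs are in the appendices.

## II. Stability of the rotating state

### A. Trap, pump and modes

As in Ref. [2], we pump at twice threshold, so the gain inside the spot equals the loss outside. Let $\chi_0$ be any smooth radial function with $|\chi_0|\le1$, equal to $1$ for $r\le R-1/R$ and to $-1$ for $r\ge R$. The potential is

$$
V=r^2+\lambda e^{-\gamma r^2}+W(x,y). \tag{2}
$$

The Gaussian is the model of reservoir repulsion considered in Ref. [2]. We take $\lambda>0$ small and $\gamma>0$ transcendental, which excludes only countably many widths.

The real functions $W$ and $\chi-\chi_0$ are arbitrary static imperfections. With $\langle r\rangle=(1+r^2)^{1/2}$, their size is

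$$
w=\sup\left(\frac{|W|}{\langle r\rangle^2}+\frac{|\nabla W|}{\langle r\rangle}\right)+\|\chi-\chi_0\|_{C^2}.
$$

Setting $\psi=\sqrt{\alpha/\sigma}\,u$ and $H=\frac12(-\nabla^2+V)$ gives

$$
\partial_tu=-iHu+\frac\alpha2N(u),\qquad N(u)=\chi u-(1+i/\sigma)|u|^2u. \tag{3}
$$

Integrals over the plane use the measure $d^2r/\pi$, and $\|\cdot\|$ is the $L^2$ norm. Distances are measured in the space $X$ with norm $\|(-\nabla^2+r^2)u\|$. This norm controls $\sup|u|$. Since $X$ is an algebra, Eq. (3) has unique solutions for as long as their $X$ norm stays bounded.

Let $H_*$ denote $H$ at $W=0$. Its normalized modes $\varphi_\mu$ are labelled by pairs $\mu=(n_+,n_-)$ of nonnegative integers. They have angular momentum $m_\mu=n_+-n_-$ and frequency

$$
E_\mu=n_++n_-+1+\tfrac12\lambda U_\mu+O(\lambda^2), \tag{4}
$$

where $U_\mu$ is the expectation of $e^{-\gamma r^2}$ at $\lambda=0$. The Gaussian is bounded, and the unperturbed levels of fixed angular momentum are spaced by $2$. Hence the error in Eq. (4), and the $O(\lambda)$ change of $\varphi_\mu$ in $L^2$, are uniform in $\mu$.

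The modes $(m,0)$ are rings. At $\lambda=0$ they equal $z^me^{-r^2/2}/\sqrt{m!}$, with $z=x+iy$.

### B. Mode competition

We occupy rings whose radii are about $\sqrt2$ apart. Put $K+1=\lfloor R/\sqrt2\rfloor$ and $d=R/(K+1)$, and define

$$
m_j=\text{the integer nearest to }d^2\left(j+\tfrac12\right)^2-\tfrac12,\qquad j=0,\dots,K. \tag{5}
$$

For large $R$ this sequence begins $0,4,12,24,40,\dots$. Write $\varphi_j$ and $E_j$ for the mode $(m_j,0)$ and its frequency, and let $r_j=(m_j+\frac12)^{1/2}$.

If one inserts $u=\sum_jc_j\varphi_j$ in Eq. (3) and drops oscillating terms, one obtains

$$
\frac{d|c_j|^2}{dt}=\alpha|c_j|^2\Big(g_j-\sum_kA_{jk}|c_k|^2\Big),
$$

$$
g_j=\int\chi_0|\varphi_j|^2,\qquad A_{jk}=(2-\delta_{jk})\int|\varphi_j|^2|\varphi_k|^2 .
$$

The steady intensities are $I=A^{-1}g$, and the mean density is $\rho=\sum_jI_j|\varphi_j|^2$. The following facts are proved in Appendix A.

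**Proposition 1.** *There is $R_0$ such that, for $R\ge R_0$ and sufficiently small $\lambda$, the matrix $A$ is positive definite, every $I_j$ is positive, and*

$$
\inf_\mu\int h\,|\varphi_\mu|^2>0,\qquad h=2\rho-\chi_0. \tag{6}
$$

Equation (6) says that every empty mode is damped, including counter-rotating and radially excited modes. The mechanism is that cross-saturation is twice as strong as self-saturation. The rings are far enough apart to coexist, yet close enough that $2\rho>1$ between them.

### C. Nonlinear stability

The states with these intensities form a torus,

$$
\mathcal T=\Big\{\sum_{j=0}^K\sqrt{I_j}\,e^{i\theta_j}\varphi_j\Big\}.
$$

For $j\ge1$, the level $E_j$ of $H_*$ is exactly a doublet, spanned by $\varphi_j$ and $\bar\varphi_j$ (Appendix B1). A small imperfection splits it by an amount $\Delta_j$. Let $\Delta=\max_j\Delta_j$.

**Theorem 1.** *Fix $R\ge R_0$, $\chi_0$, $\sigma$, $\gamma$ and a sufficiently small $\lambda>0$. There are constants $\varepsilon_0,c,C>0$ with the following property. For each $\varepsilon>0$ there is $\kappa>0$ such that, if*

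$$
0<\alpha\le\kappa,\qquad w\le\kappa,\qquad\Delta\le\kappa\alpha, \tag{7}
$$

*then every solution of Eq. (3) with $\operatorname{dist}(u(0),\mathcal T)\le\varepsilon_0$ exists for all $t\ge0$ and obeys*

$$
\operatorname{dist}(u(t),\mathcal T)\le Ce^{-c\alpha t}\operatorname{dist}(u(0),\mathcal T)+\varepsilon. \tag{8}
$$

The proof is in Appendix B. No symmetry is imposed on the initial state or on the imperfections. By reflection, the oppositely rotating state is stable too. Note that $w$ may be much larger than $\alpha$, since only the doublet splittings must be small compared with the gain.

Below, constants may depend on the parameters fixed in Theorem 1, but not on $\alpha$.

## III. Structure and robustness of the rotating state

### A. The vortices and their motion

**Theorem 2.** *Fix a small $\varepsilon'>0$. Take $\lambda$, and then $\varepsilon$ and $\kappa$, sufficiently small in Theorem 1. After an initial transient, the following hold at all times.*

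1. *The zeros of $\psi$ in the spot lie in $m_K=R^2-\sqrt2R+O(1)$ disjoint discs of radius $\varepsilon'$, and the phase winds by $+2\pi$ around each disc.*
2. *Exactly $m_j$ of the discs lie inside the circle $r=r_j$, for $j=1,\dots,K$.*
3. *The centre $z(t)$ of each disc satisfies $|\dot z-iz|\le\varepsilon'$.*

*Proof.* By Eq. (8), $u$ is uniformly close to $e^{-r^2/2}F$, where

$$
F(z)=\sum_{j=0}^K\sqrt{I_j/m_j!}\;e^{i\theta_j(t)}z^{m_j} \tag{9}
$$

and the $I_j$ are evaluated at $\lambda=0$. Appendix C shows that, for every choice of phases, all zeros of $F$ are simple and exactly $m_j$ lie inside $r=r_j$. The phases range over a compact set. Hence the zeros are uniformly separated, and $|F|$ is bounded below outside small discs centred on them. Statements 1 and 2 follow because winding numbers are unchanged by small uniform perturbations.

Appendix B3 gives

$$
\dot\theta_j=-E_j+O(\kappa). \tag{10}
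$$

If $\dot\theta_j$ were exactly $-(m_j+1)$, the polynomial would evolve as $e^{-it}F(e^{-it}z)$, and its zeros would obey $\dot z=iz$. Simple zeros depend smoothly on the phases, so Eqs. (4) and (10) give statement 3. ∎

This proves, for weak pumping, the vortex number and rotation rate anticipated in Ref. [1].

The circles $r=r_j$ divide the vortices into shells. The angular velocity of shell $j$, averaged over its vortices and over long times, is (Appendix C)

$$
\Omega_j=\frac{E_j-E_{j-1}}{m_j-m_{j-1}}+O(\kappa). \tag{11}
$$

Since $U_{(m,0)}=(1+\gamma)^{-m-1}$ is strictly convex in $m$, these velocities differ at order $\lambda$. The shells thus slide slowly past one another. This resembles the drift reported in Ref. [4], although our parameter regime is different.

### B. Loss of rotation

The condition on $\Delta$ in Eq. (7) is optimal up to a constant. The reason is the analogue of backscattering in a ring laser [11].

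Let $e_\pm$ be real orthonormal eigenfunctions of $H$ in doublet $j$, and put $a_\pm=\langle e_\pm,u\rangle$. Then $Z_j=2\operatorname{Im}(\bar a_+a_-)$ is the population difference between the circulating states $(e_+\pm ie_-)/\sqrt2$. Up to phases and order, these states are within $O(w)$ of $\varphi_j$ and $\bar\varphi_j$. A solution that stays near $\mathcal T$ therefore has $|Z_j|\ge I_j/2$, with a fixed sign.

**Theorem 3.** *For small $w$ and $\Delta_j>0$, every solution that exists for all $t\ge0$ satisfies*

$$
\limsup_{T\to\infty}\left|\frac1T\int_0^TZ_j\,dt\right|\le\frac{C\alpha}{\Delta_j}. \tag{12}
$$

*In particular, there is $C'$ such that no solution stays near $\mathcal T$ when $\Delta\ge C'\alpha$.*

*Proof.* Let $S=\int(|u|^2+|u|^4)$. For $w\le\frac12$,

$$
\frac{d}{dt}\|u\|^2=\alpha\int\left(\chi|u|^2-|u|^4\right)\le\alpha\left(2R^2-\tfrac12S\right).
$$

Thus $\|u\|$ is bounded, and the long-time average of $S$ is at most $4R^2$. Equation (3) and Hölder's inequality give

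$$
\left|\frac{d}{dt}(\bar a_+a_-)-i\Delta_j\,\bar a_+a_-\right|\le C\alpha S.
$$

Averaging over time removes the derivative and yields Eq. (12). ∎

Theorems 1 and 3 reduce the question of robustness to a calculation of linear level splittings.

### C. Elliptical traps

Following Ref. [2], replace the harmonic term in Eq. (2) by

$$
\frac{x^2}{\delta^2}+\delta^2y^2=\sqrt{1+s^2}\,r^2+s(x^2-y^2),\qquad s=\tfrac12(\delta^{-2}-\delta^2).
$$

The pump spot may be deformed in the same way. In either case $w=O(|s|)$.

Include the radial part in the unperturbed operator. The two levels of a doublet have opposite parity under $y\to-y$, so each has a convergent nondegenerate perturbation series. The term $x^2-y^2$ changes angular momentum by $\pm2$, and needs $m_j$ steps to connect $m_j$ to $-m_j$. The two series agree below that order. Hence $\Delta_j=O(|s|^{m_j})$.

For $m_1=4$, the leading splitting is twice the sum over fourth-order paths with angular momenta $4\to2\to0\to-2\to-4$. Exactly one path stays in the oscillator level $n_++n_-=4$. Its matrix elements of $x^2-y^2$ are $2,\sqrt6,\sqrt6,2$, up to $O(\lambda)$, and it has three denominators of order $\lambda$. All other paths have at most two such denominators. Therefore

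$$
\Delta_1=\frac{24\,[1+O(\lambda)]\,s^4}{\lambda^3\left(U_{(4,0)}-U_{(3,1)}\right)^2\left|U_{(4,0)}-U_{(2,2)}\right|}+O(|s|^5). \tag{13}
$$

The denominator is nonzero by Appendix B1. At fixed $\lambda$ and small deformation, $\Delta$ is thus bounded above and below by positive multiples of $(\delta-1)^4$.

It follows that there are constants $c_1,c_2,c_3>0$ such that, for small $\alpha$,

$$
\begin{aligned}
&\text{the array is stable if}&&|\delta-1|\le c_1\alpha^{1/4},\\
&\text{the array cannot persist if}&&c_2\alpha^{1/4}\le|\delta-1|\le c_3.
\end{aligned} \tag{14}
$$

The exponent is the reciprocal of the number of vortices in the innermost shell.

### D. Disorder

Take $W=V_0\,\omega(\mathbf r)$, where $\omega$ is a centred Gaussian field with covariance $\exp(-|\mathbf r-\mathbf r'|^2/2\xi^2)$, as in Ref. [2]. Almost surely $\omega$ is smooth, and both $\omega$ and $\nabla\omega$ grow more slowly than $r$. Thus $w=O(V_0)$ for each realization. Degenerate perturbation theory gives

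$$
\Delta_j=V_0|S_j|+O(V_0^2),\qquad S_j=\int\omega\,\varphi_j^2.
$$

The spectral density of $\omega$ is positive everywhere, so $S_j\ne0$ almost surely. Let $S_*=\max_{j\ge1}|S_j|$. For almost every realization, once $\alpha$ and $V_0$ are small enough,

$$
\begin{aligned}
&\text{the array is stable if}&&V_0\le c_4\,\alpha/S_*,\\
&\text{the array cannot persist if}&&V_0\ge c_5\,\alpha/S_*.
\end{aligned} \tag{15}
$$

The constants $c_4$ and $c_5$ do not depend on the realization or on $\xi$.

The correlation length enters through $S_j$. At $\lambda=0$ and with $m=m_j$, the Fourier transform of $\varphi_j^2$ has modulus $(k^2/4)^me^{-k^2/4}/m!$. Averaging its square over the Gaussian spectrum gives

$$
\lim_{\lambda\to0}\mathbb E|S_j|^2=\frac1{4^m}\binom{2m}{m}\frac{\xi^2}{(1+\xi^2)^{2m+1}}. \tag{16}
$$

Ring $j$ is therefore most sensitive to disorder with $\xi^2=1/(2m_j)$. This pronounced dependence on $\xi$ differs from the weak dependence found at strong pumping in Ref. [2].

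## IV. Time-integrated images

The defocused homodyne scheme of Ref. [2] records the time average of $|u(\mathbf r)+u(\mathbf r')|^2$ for a fixed reference point $\mathbf r'$. It remains effective when the shells slide.

For $j\ne k$, Eq. (10) and an integration by parts show that $e^{i(\theta_j-\theta_k)}$ averages to $O(T^{-1}+\kappa)$ over an exposure time $T$. After the transient, the image is therefore

$$
\sum_jI_j\left|\varphi_j(\mathbf r)+\varphi_j(\mathbf r')\right|^2+O(T^{-1}+\varepsilon+\kappa). \tag{17}
$$

Its leading term is independent of all the phases $\theta_j$, so repeated realizations of the array give the same picture. Its angular harmonics are the numbers $m_j$, which count the vortices inside successive circles.

## V. Conclusions

We have proved that the cGLE, with a static trap and a flat pump spot, supports stable rotating arrays of arbitrarily many vortices of one sign. The array persists when its doublet splittings are small compared with the gain, and cannot persist when one of them is large. This gives a critical ellipticity of order $\alpha^{1/4}$ and a critical disorder strength of order $\alpha$.

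The results are asymptotic: first $R$ is taken large, then $\lambda$ small, and then $\alpha$ small. We have not evaluated $R_0$ or the threshold constants, and the theorems do not cover the simulations at $\alpha=4.4$. They also exclude $\lambda=0$, where additional four-wave resonances occur. The stability is local, so other arrays may coexist with this one and have different thresholds.

## Appendix A: Proof of Proposition 1

It suffices to treat $\lambda=0$. At fixed $R$, the quantities $A$, $I$ and $h$ depend continuously on $\lambda$, the last in the supremum norm. The modes are continuous in $L^2$, uniformly in $\mu$.

### 1. Overlaps and limiting problems

Let

$$
C_{jk}=\int|\varphi_j|^2|\varphi_k|^2=2^{-m_j-m_k-1}\binom{m_j+m_k}{m_j},
$$

and define $y_j=C_{jj}I_j$ and $f_j=|\varphi_j|^2/C_{jj}$. Then $\rho=\sum_jy_jf_j$, and $AI=g$ becomes

$$
y+By=g,\qquad B_{jk}=2C_{jk}/C_{kk}\quad(j\ne k),\qquad B_{jj}=0. \tag{A1}
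$$

We use the classical Wallis and Stirling-Burnside bounds [12]:

$$
C_{jj}=\frac1{2\sqrt\pi\,b_j},\qquad m_j+\tfrac14\le b_j^2\le m_j+\tfrac12,
$$

$$
\sqrt{2\pi m}\,(m/e)^m\le m!\le\sqrt{2\pi}\left[(m+\tfrac12)/e\right]^{m+1/2}.
$$

For $m_j\ge4$ they give $1.374\le f_j(r_j)\le1.5$. Also $f_0(r_0)=2e^{-1/2}<1.5$. At $r=r_j+s$ we have the exact formula

$$
f_j(r)=f_j(r_j)\,\frac{r_j}{r}\exp\left\{2r_j^2\left[\ln\left(1+\frac s{r_j}\right)-\frac s{r_j}\right]-s^2\right\}. \tag{A2}
$$

Next write $B_{jk}=2Q_{jk}\sqrt{b_k/b_j}$, where $Q_{jk}=C_{jk}/\sqrt{C_{jj}C_{kk}}$. With $M=m_j+m_k$ and $L=|m_j-m_k|$, one has $Q_{jk}^2=\prod_{l=1}^L(M-l+1)/(M+l)$. Hence

$$
-\ln Q_{jk}=\sum_{l=1}^L\operatorname{artanh}\frac{l-\frac12}{M+\frac12}\ \ge\ \frac{(r_j^2-r_k^2)^2}{2(r_j^2+r_k^2)}. \tag{A3}
$$

Equations (A2) and (A3) give Gaussian bounds on the contributions of distant rings, uniformly in $R$. Limits may therefore be taken term by term.

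Let $R\to\infty$ while following any radius in the spot. Along a subsequence, one of three limits is reached.

* **Centre.** The radius stays bounded. The limit has $m_j=2j(j+1)$, $r_j=\sqrt2(j+\frac12)$ and $g_j=1$ for all $j\ge0$.
* **Bulk.** The radius recedes from both $0$ and $R$. The limit is a doubly infinite chain with spacing $\sqrt2$, profiles $f_j=\sqrt2e^{-2s^2}$, couplings $B_{jk}=2e^{-2(j-k)^2}$ and $g_j=1$.
* **Edge.** The radius stays within a bounded distance of $R$. The limit is half of the bulk chain. Counting inward, ring $l\ge0$ lies at distance $(2l+1)/\sqrt2$ from the edge and has $g=\operatorname{erf}(2l+1)$.

We show below that the row sums of $B$ are at most $0.55$ in all three limits. They are consequently at most $0.56$ for all large $R$. Equation (A1) then has a unique, uniformly bounded solution, which converges locally to the unique bounded solution of the relevant limiting problem.

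The matrix $A_{jk}/\sqrt{C_{jj}C_{kk}}$ is symmetric and similar to $1+B$. Its eigenvalues are thus at least $0.44$, and $A$ is positive definite.

### 2. The centre

For the neighbours $j-1$ and $j$, we have $M=4j^2$ and $L=4j$. The arguments $t_l$ of artanh in Eq. (A3) satisfy $t_l<1/j$ and

$$
\sum_lt_l=2-\frac1{4j^2+\frac12},\qquad\sum_lt_l^3=\frac{2j^2(32j^2-1)}{(4j^2+\frac12)^3}.
$$

The inequalities $t+t^3/3\le\operatorname{artanh}t\le t+t^3/[3(1-t^2)]$ then give

$$
e^{-19/9}\le Q_{j-1,j}\le e^{-2}\qquad(j\ge2).
$$

By concavity of the square root, the two nearest-neighbour entries in a row $j\ge2$ have a sum between

$$
2e^{-19/9}\left(\tfrac{17}{18}\right)^{1/4}\left(\sqrt{\tfrac35}+\sqrt{\tfrac75}\right)>0.46
\quad\text{and}\quad
4e^{-2}\left(\tfrac{50}{49}\right)^{1/4}<0.5441.
$$

The other entries of such a row are small. First, $B_{j0}=2^{1-m_j}<0.0005$. For $j,k\ge1$ and $l=|j-k|$, Eq. (A3) gives

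$$
-\ln Q_{jk}\ge\frac{2l^2}{1+l^2/(l+3)^2}.
$$

These entries total less than $0.0041$ for $l=2$, and less than $10^{-4}$ for all $l\ge3$.

In the first two rows,

$$
B_{01}=\tfrac{16}{35},\quad B_{02}<0.0031,\quad B_{10}=\tfrac18,\quad B_{12}=\tfrac{931840}{2704156},\quad B_{13}<0.0032,
$$

and the remaining entries total less than $10^{-4}$. The sums of rows $0$ and $1$ thus lie in $[0.457,0.461]$ and $[0.469,0.473]$.

Every row sum therefore lies in $[0.45,0.55]$. The contraction $y\mapsto1-By$ preserves the set of sequences with values in $[y_-,y_+]$, where $y_-=1-0.55y_+$ and $y_+=1-0.45y_-$. Solving these equations, and then using rows $0$ and $1$ once more, gives

$$
0.598\le y_j\le0.731,\qquad y_0\ge0.663,\qquad y_1\ge0.654. \tag{A4}
$$

We now bound the density. For $t=r^2\le r_1^2=4.5$, the first two modes give

$$
\rho\ge0.99\,e^{-t}\left(\tfrac43+\tfrac15t^4\right).
$$

The function multiplying $0.99$ exceeds $0.9$ at both endpoints. Its critical points solve $t^3(4-t)=20/3$ and lie in $(1.36,4)$. There it equals $\frac45t^3e^{-t}>0.516$. Thus $\rho>0.51$ for $r\le r_1$.

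Between later rings, write $r=r_j+s=r_{j+1}-s'$, with $j\ge1$ and $s+s'=\sqrt2$. Expanding the logarithm in Eq. (A2) gives

$$
f_j\ge1.374\,e^{-2s^2-s/r_j}\ge1.374\,e^{-2(s+0.118)^2},
$$

$$
f_{j+1}\ge1.374\,(1+s'/r)\,e^{-2s'^2-2s'^3/(3r)}.
$$

If $s'\le1.1$, then $s'/r<\frac12$ and $\ln(1+s'/r)\ge0.81\,s'/r$. In that case $f_{j+1}\ge1.374\,e^{-2s'^2}$.

For $a,b\ge0$ with $\sqrt2\le a+b\le2$,

$$
e^{-2a^2}+e^{-2b^2}\ge2e^{-(a+b)^2/2}. \tag{A5}
$$

Indeed, the ratio of the two sides is $e^{-2v^2}\cosh[2(a+b)v]$, with $v=|a-b|/2\le1$. The function $v^{-2}\ln\cosh(2\sqrt2v)$ is decreasing and exceeds $2$ at $v=1$.

For $s'\le1.1$, Eq. (A5) gives $f_j+f_{j+1}\ge1.374\times0.618$. For $s'>1.1$, the bound on $f_j$ alone exceeds this value. Hence $\rho\ge0.598\times1.374\times0.618>0.507$. We conclude that $h>0.014$ throughout the centre limit.

### 3. The bulk and the edge

In these limits the row sums are at most $4\sum_{l\ge1}e^{-2l^2}<0.543$. The constant trial solution $y_j=0.65$ leaves a residual below $0.0164$ in Eq. (A1). The largest residual is at the outermost ring, where $g=\operatorname{erf}1=0.8427\ldots$. The true solution differs from $0.65$ by at most $0.0164/0.457$, so

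$$
0.61\le y_j\le0.69. \tag{A6}
$$

Together with Eq. (A4), this proves $I_j>0$ for large $R$.

Between rings, Eq. (A5) gives $2\rho\ge4\sqrt2\,(0.61)/e>1.25$. At distance $s$ beyond the last ring, $2\rho\ge1.725\,e^{-2s^2}$. This exceeds $1.25$ for $s\le0.4$, and exceeds $0.63$ up to the edge at $s=1/\sqrt2$. Outside the spot, $h\ge1$.

Let $J$ be the layer $R-0.31\le r\le R$. In the bulk and edge limits we have shown that

$$
h\ge0.25-0.62\,\mathbf 1_J. \tag{A7}
$$

Combining the three limits, for all large $R$ we have $h\ge0.01$ outside $J$. Trivially $h\ge-1$ on $J$.

### 4. Damping of every mode

Suppose Eq. (6) failed for arbitrarily large $R$. There would then be a sequence of modes, with $R\to\infty$, for which $\limsup\int h|\varphi_\mu|^2\le0$. Their weight in $J$ would be bounded away from zero. Put $n=\max(n_+,n_-)$ and $k=\min(n_+,n_-)$.

The density of an oscillator mode has Fourier transform $e^{-p^2/4}L_n(p^2/4)L_k(p^2/4)$, where $L_n$ is a Laguerre polynomial. Let $\zeta_\mu$ be a random point with density $|\varphi_\mu|^2$, and abbreviate $\zeta_{(n,0)}$ to $\zeta_n$. Comparing Fourier transforms gives the identity in distribution

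$$
\zeta_\mu+\zeta_0\ \overset{d}{=}\ \zeta_n+\zeta_k, \tag{A8}
$$

with independent summands on each side.

Suppose first that $k\to\infty$. Two vectors of lengths $a\ge b$ with a uniform relative angle $\theta$ have a sum of squared length $a^2+b^2+2ab\cos\theta$. Confining that length to an interval of width $\ell$ confines $\cos\theta$ to an interval of width at most $2\ell/b$. This has probability at most $\sqrt{\ell/b}$. Both lengths on the right of Eq. (A8) diverge in probability, while $\zeta_0$ has a fixed distribution. The weight of the mode in $J$ therefore tends to zero, a contradiction.

We may thus take $k$ fixed, and then necessarily $n\to\infty$. The variable $|\zeta_n|-\sqrt n$ tends to a Gaussian of variance $1/4$. Taking radial components in Eq. (A8), the limit of $|\zeta_\mu|-\sqrt n$ has characteristic function $e^{-p^2/8}L_k(p^2/4)$. Its density is $\sqrt2\,\mathsf h_k(\sqrt2s)^2$, where $\mathsf h_k$ is the normalized Hermite function.

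Indritz's inequality [13] states that $|\mathsf h_k|\le\pi^{-1/4}$ for every $k$. The limiting density is thus at most $\sqrt{2/\pi}<0.8$. The difference $R-\sqrt n$ must stay bounded, so the edge limit applies. Equation (A7) gives

$$
\liminf\int h|\varphi_\mu|^2\ge0.25-0.62\times0.31\times0.8>0.
$$

This contradiction proves Proposition 1. ∎

## Appendix B: Proof of Theorem 1

### 1. Absence of resonances

For small $\lambda>0$, occupied modes $j,k$ and arbitrary modes $\mu,\nu$ have the following properties.

* **(a)** If $m_j+m_k=m_\mu+m_\nu$ and $E_j+E_k=E_\mu+E_\nu$, then $\{\mu,\nu\}=\{j,k\}$.
* **(b)** If $m_j+m_\mu=m_k+m_\nu$ and $E_j+E_\mu=E_k+E_\nu$, then $\{j,\mu\}=\{k,\nu\}$.
* **(c)** If $E_\mu=E_j$, then $\mu=(m_j,0)$ or $(0,m_j)$.

To prove them, put $q=1/(1+\gamma)$ and $n=n_++n_-$. At $\lambda=0$, $|\varphi_\mu|^2$ is $e^{-r^2}$ times a polynomial in $r^2$ of degree $n$, with rational coefficients and leading coefficient $1/(n_+!\,n_-!)$. Hence $U_\mu$ is a rational polynomial in $q$ with leading term $\binom{n}{n_-}q^{n+1}$. In particular $U_{(m,0)}=q^{m+1}$. No nonzero rational polynomial vanishes at $q$.

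For small $\lambda$, any resonance must balance the integer parts of Eq. (4). It is then enough to bound the mismatch of the $U$'s away from zero.

In (a), the integer balance forces $n_-=0$ for both $\mu$ and $\nu$. There are finitely many such pairs, and strict convexity of $q^m$ excludes the nontrivial ones.

In (c), every other mode of the same oscillator level has leading coefficient greater than $1$, so $U_\mu\ne U_j$.

In (b), the case $j=k$ follows because levels of fixed angular momentum are simple. Otherwise we may take $L=m_j-m_k>0$. The integer balance forces $\mu=(a,b)$ and $\nu=(a+L,b)$. The mismatch is

$$
(U_\nu-U_\mu)-(U_j-U_k).
$$

For $b=0$ it equals $(q^L-1)(q^{a+1}-q^{m_k+1})$, which vanishes only in the trivial case. For $b\ge1$, the first bracket has leading coefficient greater than $1$ and the second has leading coefficient $1$, so the mismatch is nonzero. Finally, Eq. (A8) shows that high modes have vanishing weight in any fixed disc. Thus $U_\mu,U_\nu\to0$ as $a+b\to\infty$, and the mismatch tends to $U_k-U_j\ne0$. It is therefore bounded away from zero over all nontrivial cases.

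### 2. High-frequency modes

Equation (3) has no diffusion, so high modes need a separate estimate. We use local smoothing [14], in a form that is uniform for small $w$. For such $w$, the norms $\|Hv\|$ and $\|v\|_X$ are uniformly equivalent. For any Schwartz function $f$, we claim that

$$
\int_0^1\|f\,e^{-itH}v\|_X^2\,dt\le C_f\,\|H^{1/2}v\|\,\|Hv\|. \tag{B1}
$$

By density, it suffices to take $v$ to be a finite sum of eigenfunctions. Let $v(t)=e^{-itH}v$ and $Y=\partial_av(t)$, where $\partial_a$ is a spatial derivative. Then $i\partial_tY=HY+\frac12(\partial_aV)v(t)$. The Morawetz multiplier $\mathcal M=-i(\nabla\langle r\rangle\cdot\nabla+\frac12\nabla^2\langle r\rangle)$ satisfies

$$
\langle Y,i[H,\mathcal M]Y\rangle=\int\nabla\bar Y\cdot(\operatorname{Hess}\langle r\rangle)\nabla Y-\int\left(\tfrac14\nabla^4\langle r\rangle+\tfrac12\nabla\langle r\rangle\cdot\nabla V\right)|Y|^2.
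$$

Here $\operatorname{Hess}\langle r\rangle\ge\langle r\rangle^{-3}$ and $|\nabla V|\le C\langle r\rangle$.

Integrate $\frac{d}{dt}\langle Y,\mathcal MY\rangle$ over $[0,1]$. The endpoint terms, the source term and the last integral above are each bounded by $C\|H^{1/2}v\|\|Hv\|$. The same bound therefore holds for $\int_0^1\|\langle r\rangle^{-3/2}\nabla Y\|^2dt$. Equation (B1) follows from

$$
\|fv\|_X\le C_f\Big(\sum_a\|\langle r\rangle^{-3/2}\nabla\partial_av\|+\|H^{1/2}v\|\Big).
$$

### 3. A function that decreases on average

The perturbation $W$ has norm $O(w)$ from $X$ to $L^2$. The spectral projection onto any fixed isolated group of levels therefore changes by $O(w)$, as a map from $L^2$ to $X$.

Define $\tilde H$ by replacing the two eigenvalues of $H$ in each occupied doublet by their mean. Then $H-\tilde H=O(\Delta)$ on $X$. Let $\tilde\varphi_j$ be the normalized projection of $\varphi_j$ onto the corresponding eigenspace of $\tilde H$. Decompose

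$$
u=\sum_jc_j\tilde\varphi_j+v,\qquad v\perp\tilde\varphi_j\ \text{ for all }j,
$$

and set

$$
\beta_j=|c_j|^2-I_j,\qquad D(u)=\sum_j\frac{\beta_j^2}{I_j}+\|\tilde Hv\|^2.
$$

Near $\mathcal T$, $\sqrt D$ is comparable to $\operatorname{dist}(u,\mathcal T)$, up to an additive $O(w)$. The flow $e^{-it\tilde H}$ preserves $D$ exactly. Along a solution of Eq. (3) with $D$ bounded, it follows that $\dot D=\frac\alpha2G(u)+O(\Delta)$, where

$$
G(u)=4\sum_j\frac{\beta_j}{I_j}\operatorname{Re}\left[\bar c_j\langle\tilde\varphi_j,N(u)\rangle\right]+2\operatorname{Re}\langle\tilde Hv,\tilde HN(u)\rangle.
$$

**Lemma.** *There are $c,D_0>0$ with the following property. For each $\varepsilon_1>0$ there are $T\ge1$ and $w_0>0$ such that, whenever $w\le w_0$ and $D(u)\le D_0$,*

$$
\frac1T\int_0^TG(e^{-it\tilde H}u)\,dt\le-cD(u)+\varepsilon_1. \tag{B2}
$$

*Proof.* Let $P=\sum_jc_j\varphi_j$. In the norm of $X$,

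$$
N(u)=-v+F_0+F_1v+F_2\bar v+O(\|v\|_X^2+w),
$$

where

$$
\begin{aligned}
F_0&=\chi_0P-(1+i/\sigma)|P|^2P,\\
F_1&=\chi_0+1-2(1+i/\sigma)|P|^2,\\
F_2&=-(1+i/\sigma)P^2.
\end{aligned}
$$

Each $F_a$ is a finite combination of fixed Schwartz functions with bounded coefficients. The remainder contributes $O(D^{3/2}+w)$ to $G$.

Split $v=v_<+v_>$ spectrally at a large energy $\Lambda$ that is not an eigenvalue of $H_*$. Then $\|H^{1/2}v_>\|=O(\Lambda^{-1/2})$. The term $-v_>$ in $N$ contributes exactly $-2\|\tilde Hv_>\|^2$. Every other explicit term containing $v_>$ has a time average of size $O(\Lambda^{-1/4})$, uniformly in $T\ge1$. There are three types.

1. Terms containing $F_1v_>$ or $F_2\bar v_>$ are bounded by Eq. (B1).
2. The term $\langle Hv_>,HF_0\rangle$ is bounded by $\|H^{1/2}v_>\|\,\|H^{3/2}F_0\|$.
3. The rest have the form $\langle Hv_>,H(fY)\rangle$, with $f$ Schwartz and $Y=v_<$ or $\bar v_<$. Such a term equals $\langle\bar fHv_>,HY\rangle+\langle H^{1/2}v_>,H^{1/2}[H,f]Y\rangle$. Since $[H,f]$ is a first-order operator with Schwartz coefficients, it is bounded by $C(\|\bar fv_>\|_X+\|H^{1/2}v_>\|)\|Y\|_X$. Equation (B1) applies again.

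What remains is a polynomial in the finitely many amplitudes below $\Lambda$. At $w=0$, its time average converges uniformly, as $T\to\infty$, to the sum of its resonant terms. These terms also conserve angular momentum.

By (a) and (b), the terms linear in $v_<$ have no resonant part. Neither do the pairing terms or the off-diagonal quadratic terms. The limit is therefore

$$
-4\,\beta\cdot A\beta-2\sum_{E_\mu<\Lambda}E_\mu^2|v_\mu|^2\int h|\varphi_\mu|^2+O(D^{3/2}),
$$

where $v_\mu=\langle\varphi_\mu,v\rangle$. The error comes from replacing $|c_j|^2$ by $I_j$, and its constant is independent of $\Lambda$.

By Proposition 1, the displayed quadratic terms and $-2\|\tilde Hv_>\|^2$ sum to at most $-2cD$, with $c>0$ independent of $\Lambda$. Choose $D_0$ so that the $O(D^{3/2})$ terms are at most $cD$. Given $\varepsilon_1$, choose $\Lambda$ large and then $T$ large. At fixed $\Lambda$ and $T$, the finite-dimensional average changes by $O(w)$ when the imperfections are restored. Choosing $w_0$ last proves the lemma. ∎

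Now consider a solution with $D(0)\le D_0$, and take $\Delta\le\alpha$ and $\alpha T$ small. Duhamel's formula shows that it exists on $[0,T]$ and differs from $e^{-it\tilde H}u(0)$ by $O(\alpha T)$ in $X$. Since $G$ is Lipschitz on bounded sets, Eq. (B2) gives

$$
D(T)\le\left(1-\tfrac12c\alpha T\right)D(0)+C\alpha T\left(\varepsilon_1+\alpha T+\Delta/\alpha\right).
$$

For small $\varepsilon_1$ and $\kappa$, the right side is at most $D_0$. The step can therefore be repeated indefinitely, and for all $t\ge0$,

$$
D(t)\le2e^{-c\alpha t/2}D(0)+C\left(\varepsilon_1+\alpha T+\Delta/\alpha\right).
$$

Choosing first $\varepsilon_1$ and then $\kappa$ small gives Eq. (8), after renaming constants.

Finally, $\dot c_j=-iE_jc_j+O(w+\alpha+\Delta)$, and $|c_j|$ stays bounded away from zero. The phases $\theta_j=\arg c_j$ therefore obey Eq. (10). ∎

## Appendix C: Zeros of the polynomial

Let $\tau_k(z)$ be the $k$th term of Eq. (9). Its modulus is $e^{r^2/2}\sqrt{y_kf_k}$.

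In the centre limit, Eqs. (A2) and (A4) bound the ratios of these terms on the circle $r=r_j$, for $j\ge1$. Since $[0.731\times1.5/(0.598\times1.374)]^{1/2}<1.16$, we obtain $|\tau_{j\pm l}/\tau_j|\le\vartheta_l^\pm$, where

$$
\vartheta_l^+=1.16\sqrt{1+2l/3}\;e^{-2l^2},\qquad\vartheta_1^-=0.166,\qquad\vartheta_l^-=1.16\,e^{-l^2}\quad(l\ge2).
$$

The value of $\vartheta_1^-$ uses the sharper estimate

$$
\ln\frac{f_{j-1}(r_j)}{f_{j-1}(r_{j-1})}=8j(j-1)\operatorname{artanh}\frac1{2j}-4j\le-4+\frac{4(j-1)}{12j^2-3}<-3.9.
$$

In the bulk and edge limits, Eq. (A6) bounds the ratios by $1.07\,e^{-2l^2}$, which is smaller.

**Number of zeros.** We have $\sum_l(\vartheta_l^++\vartheta_l^-)<0.4$. For large $R$, the term $\tau_j$ therefore dominates the sum of all the others on $r=r_j$. By Rouché's theorem, $F$ has exactly $m_j$ zeros inside this circle. For $j=K$ these are all its zeros.

**Simplicity.** Suppose $F=F'=0$ at a point with $r_j\le|z|\le r_{j+1}$. For $j=0$, include the whole disc $|z|\le r_1$. Then $\sum_k(m_k-m)\tau_k=0$ for every number $m$. Since the terms are powers of $z$, throughout this region

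$$
|\tau_{j-l}|\le\vartheta_l^-|\tau_j|,\qquad|\tau_{j+1+l}|\le\vartheta_l^+|\tau_{j+1}|.
$$

In all three limits, the gaps $m_{k+1}-m_k$ with $k<j$ are at most $m_{j+1}-m_j$, and the gap with $k=j+l$ is at most $l+1$ times that value.

If $|\tau_j|\ge|\tau_{j+1}|$, choose $m=m_{j+1}$ and divide by $(m_{j+1}-m_j)|\tau_j|$. This gives

$$
1\le\sum_l\left[(l+1)\,\vartheta_l^-+\tfrac12l(l+3)\,\vartheta_l^+\right]<0.81.
$$

Otherwise choose $m=m_j$ and divide by $(m_{j+1}-m_j)|\tau_{j+1}|$. This gives

$$
1\le\sum_l\left[l\,\vartheta_l^-+\left(1+\tfrac12l(l+3)\right)\vartheta_l^+\right]<0.83.
$$

Both are contradictions. By Appendix A1, the corresponding sums remain below $1$ for all large finite $R$. All zeros are therefore simple.

**Shell velocities.** The product of the zeros in shell $j$ is a continuous, nonvanishing function of the phases. Scale all terms other than $\tau_{j-1}$ and $\tau_j$ continuously to zero. By the dominance proved above, no zero crosses the boundary of the shell. At the end of this deformation, the product is a constant times $e^{i(\theta_{j-1}-\theta_j)}$.

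The sum of the polar angles of the zeros in the shell therefore differs from $\theta_{j-1}-\theta_j$ by a continuous, hence bounded, function on the torus of phases. Equation (11) now follows from Eq. (10). ∎
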